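\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[Approximations with Bounded Denominator]{Simultaneous Approximations
with Bounded Denominator via Euclid's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliev and Gruber obtained lower bounds for the constants in Jurkat's
problem of simultaneous approximation with bounded denominator. Their
method is to approximate a given lattice by rescaled lattices
$\Z^k+\Z x$, with $x$ near a prescribed point. We give short,
self-contained proofs of this approximation theorem and of their three
applications of it. The only arithmetic tool is Euclid's algorithm,
applied to the columns of a single matrix.
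\end{abstract}

\maketitle

\section{Introduction}

Successive minima with a bound on the denominator were introduced by
Jurkat \cite{Jurkat} and studied by Kratz \cite{Kratz81,Kratz99}. Let
$k\ge2$ and let $K=\{y\in\R^k: g(y)\le1\}$ be a bounded star body. Thus
its distance function $g$ is continuous, positively homogeneous of degree
$1$, and positive outside the origin. For $x\in\R^k$ and $Q>0$, write
$\lambda_i(x,Q)$ for the least $\lambda$ such that the inequalities
$$g\bigl(p_{k+1}x-(p_1,\ldots,p_k)\bigr)\le\lambda,\qquad |p_{k+1}|\le Q$$
have $i$ linearly independent solutions $p\in\Z^{k+1}$. The problem is to
estimate
$$c(k,g)=\sup_{x,\,Q}\ Q\,\lambda_1(x,Q)\cdots\lambda_k(x,Q).$$
Kratz \cite{Kratz99} found the value $2/\sqrt3$ for the Euclidean plane.
Aliev and Gruber \cite{AG} gave a lower bound for every $K$; for upper
bounds see Aliev and Henk \cite{AH}.

The purpose of this note is to give simpler proofs of the four theorems of
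\cite{AG}. They are Theorems \ref{approx}, \ref{extremal}, \ref{optimal}
and \ref{decomp} below, stated here with slightly weaker hypotheses.

For a primitive vector $n\in\Z^{k+1}$ with $n_{k+1}>0$, put
$$x(n)=\left(\frac{n_1}{n_{k+1}},\ldots,\frac{n_k}{n_{k+1}}\right),
\qquad \Lambda(n)=\Z^k+\Z\,x(n).$$
Let $\U^{k+1}$ be the set of primitive $n$ with
$0<n_1\le\cdots\le n_{k+1}$. The basic result says that the shape of
$\Lambda(n)$ and the point $x(n)$ can be prescribed independently, up to a
small error.

\begin{theorem}\label{approx}
Let $b_1,\ldots,b_k\in\Q^k$ be a basis of a lattice $\Lambda$, let
$\theta\in\Q^k$, and let $d$ be a positive integer. For all $t$ in a
suitable infinite arithmetic progression $\cP$ of positive integers, one
can find a primitive vector $n(t)\in\Z^{k+1}$ with $n_{k+1}(t)>0$ and a
basis $a_1(t),\ldots,a_k(t)$ of $\Lambda(n(t))$ such that, as
$t\to\infty$,
\begin{align}
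a_i(t)&=\frac{b_i}{dt}+O(t^{-2}),\qquad i=1,\ldots,k,\label{basis}\\
n_{k+1}(t)&=\frac{d^kt^k}{\det\Lambda}+O(t^{k-1}),\label{height}\\
x(n(t))&=\theta+O(t^{-1}).\label{direction}
\end{align}
\end{theorem}

If $0<\theta_1\le\cdots\le\theta_k\le1$, as is assumed in \cite{AG}, one
can also arrange that $n(t)\in\U^{k+1}$; see the remark in
Section~\ref{sec_approx}.

The proof in \cite{AG} passes to the polar lattice and uses a theorem of
Schinzel \cite{Schinzel} on coprime values of polynomials to make $k+1$
determinants relatively prime. We replace both steps by the following
observation.

\begin{lemma}\label{shift}
For every rational $k\times(k+1)$ matrix $M$ there is an integer matrix
$C$ of the same size with this property: whenever $tM$ is an integer
matrix, the columns of $tM+C$ generate $\Z^k$.
\end{lemma}

The closest earlier argument is that of Sloane, Vaishampayan and Costa
\cite{SVC}, extended in \cite{CSC}, and the idea of adding a shifted
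identity to a triangular matrix is taken from there. They reach triangular
form by an orthogonal transformation and argue with the polar lattice. This
approximates a lattice up to similarity and does not prescribe the
direction of $n$. Here triangular form is reached by integer column
operations on $k+1$ columns, one of which represents $\theta$. No rotation
or polarity is needed, and \eqref{direction} comes out of the same formula
as \eqref{basis}.

Lemma~\ref{shift} is also related to a theorem of Davenport
\cite{Davenport}, which treats real matrices and all large $t$, with an
unbounded error in place of $C$; see \cite{Lekkerkerker,Gong} for later
work. Approximation by lattices with cyclic factor group was studied by Paz
and Schnorr \cite{PS}. The step from $k+1$ generators of a lattice to a
lattice $\Z^k+\Z x$, made by inverting the matrix of $k$ of them, appears
in an algorithmic setting in Martin \cite{Martin}; see also \cite{VL}.

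We turn to the applications. For a lattice $L\subset\R^k$, let
$\lambda_i(K,L)$ be the least $\lambda$ such that $\lambda K$ contains $i$
linearly independent points of $L$, and put
$$F(L)=\frac{\lambda_1(K,L)\cdots\lambda_k(K,L)}{\det L},\qquad
F_1(L)=\frac{\lambda_1(K,L)^k}{\det L}.$$
By the definitions of the critical determinant $\Delta(K)$ and the anomaly
$\alpha(K)$ (see \cite{GL}),
\begin{equation}\label{sups}
\sup_L F(L)=\frac{\alpha(K)}{\Delta(K)},\qquad
\sup_L F_1(L)=\frac1{\Delta(K)},
\end{equation}
where $L$ runs over all lattices of rank $k$ in $\R^k$.

\begin{theorem}\label{extremal}
For every bounded star body $K\subset\R^k$,
$$\sup_{n\in\U^{k+1}}F(\Lambda(n))=\frac{\alpha(K)}{\Delta(K)}.$$
Given real numbers $0\le\theta_1\le\cdots\le\theta_k\le1$, there is a
sequence of vectors $n\in\U^{k+1}$ along which
$$F(\Lambda(n))\to\frac{\alpha(K)}{\Delta(K)},\qquad
x(n)\to(\theta_1,\ldots,\theta_k),\qquad n_{k+1}\to\infty.$$
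Both assertions remain true if $F$ is replaced by $F_1$ and $\alpha(K)$
by $1$.
\end{theorem}

Our proof does not use the existence of a lattice at which the supremum is
attained, which is invoked in \cite{AG}. The bound for Jurkat's problem
follows at once.

\begin{theorem}\label{optimal}
For every bounded star body $K\subset\R^k$ with distance function $g$,
$$c(k,g)\ \ge\ \sup_{x,\,Q}\ Q\,\lambda_1(x,Q)^k\ \ge\ \frac1{\Delta(K)}.$$
\end{theorem}

For the Euclidean norm the right hand side is $\gamma_k^{k/2}$, where
$\gamma_k$ is Hermite's constant.

The last application concerns the decomposition of integer vectors. Write
$h(\cdot)$ for the maximum norm. For $n\in\Z^{k+1}$, let $\mu(n)$ be the
infimum of $h(p)h(q)$ over all linearly independent $p,q\in\Z^{k+1}$ with
$n\in\Z p+\Z q$.

\begin{theorem}\label{decomp}
For every $k\ge2$,
$$\limsup_{h(n)\to\infty}\frac{\mu(n)}{h(n)^{1-1/k}}\ge
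\frac1{(k+1)^{1/k}}.$$
\end{theorem}

We use the same body and, up to scale, the same lattice as \cite{AG}; both
occur in \cite{Aliev}. The analysis of the auxiliary convex sets of
\cite{Aliev} is replaced by an estimate of one $2\times2$ determinant.

\section{The Lattice $\Lambda(n)$}\label{sec_lattice}

Every $x\in\Q^k$ equals $x(n)$ for exactly one primitive $n$ with
$n_{k+1}>0$. Here $n_{k+1}$ is the least common denominator of the
coordinates of $x$, that is, the order of $x$ modulo $\Z^k$. So $\Z^k$ has
index $n_{k+1}$ in $\Lambda(n)$, and
\begin{equation}\label{det}
\det\Lambda(n)=\frac1{n_{k+1}}.
\end{equation}
The points of $\Lambda(n)$ are the vectors
\begin{equation}\label{points}
(m_1,\ldots,m_k)-m_{k+1}\,x(n),\qquad m\in\Z^{k+1}.
\end{equation}
Such a vector vanishes only if $m$ is proportional to $n$. Since $n$ is
primitive, this means that $m\in\Z n$.

In matrix formulas vectors are columns, and $I$ is the $k\times k$
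identity matrix.

\section{Proof of Lemma \ref{shift}}\label{sec_shift}

By swapping columns and subtracting integer multiples of one column from
another, Euclid's algorithm brings any rational row to the form
$(0,\ldots,0,*)$. Apply it to the first $i+1$ entries of row $i$ of $M$,
for $i=k,k-1,\ldots,1$ in turn. The rows already treated vanish in the
columns involved, so they do not change. We obtain $V\in GL_{k+1}(\Z)$ with
$$MV=\begin{pmatrix}
0&*&*&\cdots&*\\
0&0&*&\cdots&*\\
\vdots&&\ddots&\ddots&\vdots\\
0&0&\cdots&0&*
\end{pmatrix}.$$
Put $C=(I\mid0)\,V^{-1}$. If $tM$ is integral, then
$(tM+C)V=tMV+(I\mid0)$ is an integer matrix whose first $k$ columns form a
triangular matrix with ones on the diagonal. Its columns therefore generate
$\Z^k$. As $V$ is unimodular, so do the columns of $tM+C$. \qed

\section{Proof of Theorem \ref{approx}}\label{sec_approx}

Replacing each $b_i$ by $b_i/d$, we may assume that $d=1$. Let $B$ be the
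matrix with columns $b_1,\ldots,b_k$. Apply Lemma~\ref{shift} to
$M=B^{-1}(I\mid\theta)$ and write $BC=(E\mid e)$, where $e$ is the last
column. Let $\cP$ consist of the sufficiently large multiples of a common
denominator of the entries of $M$. For $t\in\cP$, the columns of
$$B(tM+C)=(tI+E\mid t\theta+e)$$
generate $B\Z^k=\Lambda$. Multiplying them by $T=(tI+E)^{-1}$, we get
\begin{equation}\label{key}
\Z^k+\Z x=T\Lambda,\qquad\text{where } x=T(t\theta+e)\in\Q^k.
\end{equation}
Define $n(t)$ by $x(n(t))=x$. Then $\Lambda(n(t))=T\Lambda$ has the basis
$a_i(t)=Tb_i$. Since $T=t^{-1}I+O(t^{-2})$, we have \eqref{basis} and
\eqref{direction}. Finally, \eqref{det} gives
$n_{k+1}(t)=|\det(tI+E)|/\det\Lambda$, and \eqref{height} follows. \qed

\medskip
\noindent{\bf Remark.} Suppose that $0<\theta_1\le\cdots\le\theta_k\le1$.
If all these inequalities are strict, then $n(t)\in\U^{k+1}$ for large $t$
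by \eqref{direction}. This is the only case needed below, but the ordering
can be achieved in general. The first column $v$ of $V$ satisfies $Mv=0$
and $BCv=b_1$. The kernel of $M$ is spanned by $(-\theta,1)$, so
$(-\theta,1)=\rho v$ with $\rho\ne0$. Changing $V$ to $-V$ if necessary, we
have $\rho>0$. Then $e-E\theta=\rho b_1$ and
$$x-\theta=T(e-E\theta)=\rho\,b_1/t+O(t^{-2}).$$
The open cone $y_1<\cdots<y_k<0$ contains a primitive vector of $\Lambda$.
Run the construction with a basis that begins with this vector. Then
$0<x_1<\cdots<x_k<1$ for large $t$, so $n(t)\in\U^{k+1}$. By \eqref{key},
the image under $T$ of the basis originally given is still a basis of
$\Lambda(n(t))$ satisfying \eqref{basis}.

\section{Proof of Theorem \ref{extremal}}

Let $A$ be a matrix tending to $I$. Then $g(Ay)/g(y)\to1$ uniformly on the
unit sphere, by continuity and positivity of $g$. By homogeneity the
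convergence is uniform on $\R^k\setminus\{0\}$. Hence, for every
lattice~$L$,
\begin{equation}\label{cont}
\lambda_i(K,AL)\to\lambda_i(K,L)\quad\text{and}\quad
\det(AL)\to\det L\qquad\text{as } A\to I.
\end{equation}

Let $G$ be either $F$ or $F_1$, let $s<\sup_LG(L)$, and let $\epsilon>0$.
Choose a lattice on which $G$ exceeds $s$, and perturb one of its bases to
a rational basis. By \eqref{cont} this gives a rational lattice $\Lambda$
with $G(\Lambda)>s$. Choose also $\theta'\in\Q^k$ with
$0<\theta'_1<\cdots<\theta'_k<1$ and $h(\theta'-\theta)<\epsilon$.

Apply Theorem~\ref{approx} to $\Lambda$ and $\theta'$, with $d=1$. By
\eqref{basis}, $t\Lambda(n(t))=A_t\Lambda$ with $A_t\to I$. Since $G$ is
invariant under dilations, \eqref{cont} gives
$G(\Lambda(n(t)))\to G(\Lambda)$. By this, \eqref{height} and
\eqref{direction}, the vector $n=n(t)$ for large $t\in\cP$ lies in
$\U^{k+1}$ and satisfies
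$$s<G(\Lambda(n))\le\sup_LG(L),\qquad h(x(n)-\theta)<\epsilon,\qquad
n_{k+1}>1/\epsilon.$$
Now let $s\to\sup_LG(L)$ and $\epsilon\to0$, and use \eqref{sups}. \qed

\section{Proof of Theorem \ref{optimal}}

The first inequality holds because $\lambda_i(x,Q)\ge\lambda_1(x,Q)$. For
the second, take $n\in\U^{k+1}$ with $n_{k+1}>1$, and put $x=x(n)$ and
$Q=n_{k+1}-1$. A non-zero $p\in\Z^{k+1}$ with $|p_{k+1}|\le Q$ does not lie
in $\Z n$. By Section~\ref{sec_lattice}, $p_{k+1}x-(p_1,\ldots,p_k)$ is
then a non-zero point of $\Lambda(n)$. Thus
$\lambda_1(x,Q)\ge\lambda_1(K,\Lambda(n))$, and by \eqref{det},
$$Q\,\lambda_1(x,Q)^k\ge\left(1-\frac1{n_{k+1}}\right)F_1(\Lambda(n)).$$
Along a sequence supplied by Theorem~\ref{extremal} for $F_1$, the right
hand side tends to $1/\Delta(K)$. \qed

\section{Proof of Theorem \ref{decomp}}

For $y\in\R^k$ put $y_{k+1}=0$, and let $K$ be the unit ball of the norm
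$$g(y)=\max_{1\le i,j\le k+1}|y_i-y_j|.$$
Let $\theta=(1,\ldots,1)$, and let $b_i$ be the sum of $\theta$ and the
$i$th unit vector. The lattice $\Lambda$ with this basis has determinant
$k+1$. Its point $y=z_1b_1+\cdots+z_kb_k$ satisfies $y_i=z_i-z_{k+1}$ for
all $i\le k+1$, where $z_{k+1}=-(z_1+\cdots+z_k)$. If $y\neq0$, the
integers $z_1,\ldots,z_{k+1}$ have sum zero and do not all vanish, so two
of them differ by at least $2$. Hence $\lambda_1(K,\Lambda)\ge2$.

Let $n=n(t)$ be given by Theorem~\ref{approx} for $\Lambda$, $\theta$ and
$d=1$. Write $N=n_{k+1}$ and $x_i=n_i/N$ for $i\le k+1$. By
\eqref{basis}--\eqref{direction} and \eqref{cont}, as $t\to\infty$,
\begin{equation}\label{data}
x_i\to1,\qquad h(n)\sim N\sim\frac{t^k}{k+1},\qquad
\lambda_1(K,\Lambda(n))\ge\frac{2-o(1)}t.
\end{equation}

Suppose that $n=up+vq$, with $u,v\in\Z$ and linearly independent
$p,q\in\Z^{k+1}$. As $n$ is primitive, there are integers $u',v'$ with
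$uv'-u'v=1$. The vector $m=u'p+v'q$ is not proportional to $n$, so the
point $y\in\Lambda(n)$ assigned to it by \eqref{points} is non-zero. We
have $y_i=m_i-m_{k+1}x_i$ for all $i\le k+1$, and therefore
$$p_iq_j-p_jq_i=n_im_j-n_jm_i=N(x_iy_j-x_jy_i).$$
Choose $i,j$ with $|y_i-y_j|=g(y)$. Since $|y_i|,|y_j|\le g(y)$, it follows
from \eqref{data} that, uniformly in $p$ and $q$,
$$2h(p)h(q)\ge N|x_iy_j-x_jy_i|\ge(1-o(1))\,N g(y)\ge(2-o(1))\frac Nt.$$
Finally, $N/t\sim h(n)^{1-1/k}(k+1)^{-1/k}$ by \eqref{data}. \qed

\end{document}
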